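\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hscale=0.74,vscale=0.8]{geometry}

\numberwithin{equation}{section}
\newtheorem{stheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\mx}{\operatorname{mx}}

\title{Minimax Variable Screening for\\ High-Dimensional Convex Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many observations are needed to identify the relevant variables of a convex regression function of $p$ covariates. Let the function be bounded by $M$, let the noise level be $\sigma$, and let each relevant variable account for variance at least $\kappa^2$. We show that the minimax sample size is of order $n_*=(\sigma^2+M^2)^2\kappa^{-4}\log p$, with no logarithmic gap, once the sparsity and $M/\kappa$ exceed a multiple of $\log n_*$. The upper bound holds for every sparsity, without smoothness, and for dependent covariates with nondegenerate conditional laws. The procedure uses three conditional moments of each covariate; without information on the design, exponentially many observations are necessary. For independent covariates no such information is needed, because of a dimension-free form of the additive faithfulness theorem of Xu, Chen and Lafferty. In the setting of their main theorem, with $s$ variables to select and an unknown design, we reduce the sample size from $s^{25/4}\log^{5/2}(np)$ to $s^4\log(np)$ and remove the independence assumption.
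\end{abstract}

\section{Introduction}

Convexity allows a regression function to be estimated without choosing a bandwidth, but estimation remains subject to the curse of dimensionality \citep{HW}. Finding the variables on which the function depends is a more modest task. Under smoothness assumptions even this task is hard. \citet{CD} measure the relevance of a variable by the variance lost when it is integrated out. They prove that, over Sobolev balls, the sample size must be exponential in the number $s$ of relevant variables.

\citet{XCL}, henceforth XCL, found that convex functions behave differently. Under a boundary condition on the design, the best additive approximation to a smooth convex function retains every relevant variable. Their main theorem shows that a two-stage additive fit, called AC/DC, selects variables consistently when $n\gtrsim s^{25/4}\log^{5/2}(np)$. It leaves three matters unsettled. It assumes that the selected and discarded covariates are independent, and the authors ask for this to be weakened. It comes with no lower bound. Finally, it measures signal strength through the additive approximation, and their faithfulness theorem gives no lower bound on that quantity. It therefore does not decide whether convexity removes the exponential barrier of Comminges and Dalalyan.

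This paper addresses all three. With the signal measured as in \citet{CD}, we find the minimax sample size up to constants in the high-dimensional regime. The barrier disappears when the covariates are independent, or when their conditional moments are known. It persists when they are dependent and their law is unknown. With the signal measured as in XCL, we obtain a faster rate under an arbitrary unknown design.

Other work on sparse convex regression is algorithmic \citep{BM} or concerns the parametric class of max-affine functions, for which \citet{KKL} obtain a sample size of order $s\log p$. We know of no improvement of the XCL theorem for the full convex class.

Several of our ingredients have precedents. Correlating the response with quadratic functions of the covariates goes back to \citet{Li}, and higher powers of the response appear in \citet{YC}. Second moments are used to find the relevant directions of convex sets in Gaussian space by \citet{Vem} and \citet{DNS}. The latter authors conjecture a dimension-free statement for symmetric convex sets that is analogous to our Theorem~\ref{thm:add}; we do not address that conjecture. Knowledge of the conditional law of each covariate is the model-X assumption of \citet{CFJL}, under which \citet{ZJ} give confidence bounds for our measure of relevance. Our exponential lower bound is in the spirit of the hardness theorem of \citet{SP}. Marginal screening is due to \citet{FL}, and leaving out one covariate at a time is studied by \citet{Lei}.

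Section~\ref{sec:overview} summarizes the results. Section~\ref{sec:faithful} proves the population inequalities and describes the procedures. Section~\ref{sec:finite} gives the finite sample upper and lower bounds, whose proofs are in the supplement.

\section{Overview of Results}\label{sec:overview}

We observe $n$ independent copies of $(X,Y)$, where $X\in[-1,1]^p$, $p\ge2$, and
\[
Y=f_0(X)+W,\qquad \|f_0\|_\infty\le M .
\]
The noise $W$ is independent of $X$ and satisfies $\E e^{uW}\le e^{\sigma^2u^2/2}$ for all $u$. We write $X_{-k}$ for $X$ without its $k$th coordinate. The \emph{influence} of variable $k$ and the set of relevant variables are
\[
I_k=\E\Var\bigl(f_0(X)\mid X_{-k}\bigr),\qquad S_0=\{k:I_k>0\}.
\]
If $X$ has a positive density and $f_0$ is continuous, $S_0$ is the set of coordinates on which $f_0$ depends. The letters $c,C$ denote positive constants that may change from line to line. They depend at most on the design parameter $\gamma$ or $\rho$ introduced below.

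\subsection{Faithful screening}

Let $Q_k=X_k^2-a_k(X_{-k})-b_k(X_{-k})X_k$ be the least squares residual of $X_k^2$ on $(1,X_k)$, conditionally on $X_{-k}$. It is determined by the first three conditional moments of $X_k$.

\begin{definition}
The design is \emph{$\gamma$-nondegenerate}, where $\gamma>0$, if $\E[Q_k^2\mid X_{-k}]\ge\gamma$ almost surely for every $k$.
\end{definition}

If the conditional densities of $X_k$ given $X_{-k}$ are at least $1/(2\rho)$, this holds with $\gamma=4/(45\rho)$. Discrete designs with three or more levels are also allowed. Some such condition is needed, since every function on $\{-1,1\}^p$ extends to a convex function with the same bound.

We prove two inequalities for convex $f_0$, with constants that do not depend on $p$ or $|S_0|$. For every nondegenerate design,
\[
I_k\le C\,\E\bigl[(Y+2M)^2Q_k\bigr].
\]
For independent covariates with densities bounded above and below,
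\[
I_k\le CM\bigl(|\Cov(Y,X_k)|+|\Cov(Y,X_k^2)|\bigr).
\]
In each case the right side vanishes when $k\notin S_0$.

\subsection{Finite sample analysis}

For a design $P$, let $\mathcal F(P)$ be the class of convex $f_0$ with $\|f_0\|_\infty\le M$, $|S_0|\le s$, and $I_k\ge\kappa^2$ for all $k\in S_0$. Here $0<\kappa\le M$. Put
\[
n_*=\frac{(\sigma^2+M^2)^2}{\kappa^4}\,\log p,\qquad m=\min\{s,\,M/\kappa\}.
\]
The following is the main result of the paper.

\begin{stheorem}\label{thm:main}
Fix $\gamma\le 1/100$ and consider $\gamma$-nondegenerate designs.
\begin{enumerate}
\item[(i)] If $Q_1,\dots,Q_p$ are known and $n\ge Cn_*$, a thresholding rule recovers $S_0$ with probability at least $1-1/p$, for every $f_0\in\mathcal F(P)$.
\item[(ii)] If $2s\le p$, $m\ge C\log n_*$ and $n\le cn_*$, there is a design under which every estimator, even one that knows the design, fails with probability at least $1/2$ for some $f_0\in\mathcal F(P)$.
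\item[(iii)] If $2s\le p$ and $n\le ce^{cm}$, every estimator that does not know the design fails with probability at least $1/2$ for some $P$ and some $f_0\in\mathcal F(P)$.
\end{enumerate}
\end{stheorem}

It follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. XCL normalize by $M=sB$ and use signal parameters $\alpha_\pm$, which we recall in Section~\ref{sec:xcl}. With $B$, $\sigma$ and the signal strength fixed, the results compare as follows. The third row assumes $s\gtrsim\log\log p$ for necessity.

\begin{center}\small
\begin{tabular}{llll}
\hline
Design & Signal & Sample size & Source\\ \hline
unknown, $X_S$ independent of $X_{S^c}$ & $\alpha_\pm$ & $s^{25/4}\log^{5/2}(np)$ suffices & XCL\\
unknown, arbitrary & $\bar\alpha_+,\alpha_-$ & $s^4\log p$ suffices & Thm.~\ref{thm:xcl}\\
dependent, $Q_k$ known & $\kappa$ & $s^4\log p$ is minimax & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
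independent, unknown densities & $\kappa$ & $s^4\log p$ suffices & Thm.~\ref{thm:upper}\\
dependent, unknown & $\kappa$ & $e^{cs}$ is necessary & Thm.~\ref{thm:lower}\\ \hline
\end{tabular}
\end{center}

\section{Quantitative Faithfulness}\label{sec:faithful}

We start in one dimension. That convex functions correlate nonnegatively with the second orthogonal polynomial is classical \citep{KS}. We need a stable version of this fact.

\begin{lemma}\label{lem:one}
Let $T\in[-1,1]$ be random. Let $Q$ be a monic quadratic with $\E Q(T)=\E[TQ(T)]=0$ and $\E Q(T)^2\ge\gamma$, and put $\eta=\gamma/16$.
\begin{enumerate}
\item[(i)] $Q(t)=(t-r_1)(t-r_2)$, where $-1<r_1<r_2<1$ and the three gaps between these points are at least $\eta$.
\item[(ii)] Let $\phi$ be convex on $[-1,1]$ with $|\phi|\le M$. Let $\ell$ be the affine function that agrees with $\phi$ at $r_1,r_2$. Write $\beta$ for its slope, $e=\phi-\ell$ and $\theta=\E[\phi(T)Q(T)]$. Then
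\[
\theta=\E|eQ|,\qquad \E e^2\le CM\theta,\qquad \Var\phi(T)\le2\beta^2+CM\theta .
\]
\item[(iii)] $\Var\phi(T)\le C\,\E[(\phi(T)+2M)^2Q(T)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $Q$ changes sign fewer than twice in $(-1,1)$. Then some affine $l$, vanishing only at a root of $Q$, has $lQ\ge0$ on $[-1,1]$. Now $\E[lQ]=0$ forces $Q(T)=0$, a contradiction. So both roots are in $(-1,1)$ and $|Q|\le4$. Since $\E Q=0$,
\[
\gamma\le4\E|Q|=8\E Q_-\le2(r_2-r_1)^2 .
\]
Since $\E[(T-r_1)^2(T-r_2)]=0$,
\[
\gamma\le2\E[(T-r_1)^2|T-r_2|]=4\E[(T-r_1)^2(T-r_2)_+]\le16(1-r_2).
\]
The bound on $1+r_1$ is symmetric. Finally $\gamma\le\E T^4\le1$, so $\sqrt{\gamma/2}\ge\eta$.

(ii) By convexity $eQ\ge0$, and $\E[\ell Q]=0$, so $\theta=\E|eQ|$. We claim that $|e|\le CM|Q|$ on $[-1,1]$. First, $|\beta|\le2M/\eta$, whence $|e|\le6M/\eta$. This proves the claim for $|t|>1-\eta/2$, where $|Q|\ge\eta^2/4$. For $|t|\le1-\eta/2$ the function $\phi$ is $4M/\eta$-Lipschitz. Thus $|e(t)|\le(6M/\eta)\min_i|t-r_i|$, while $|Q(t)|\ge(\eta/2)\min_i|t-r_i|$. The claim gives $\E e^2\le CM\theta$, and $\Var\phi\le2\beta^2+2\E e^2$.

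(iii) The function $v=\phi+M$ is convex and nonnegative, so $v^2$ is convex and $\E[v^2Q]\ge0$ by (ii). Moreover $v^2=(\ell+M)^2+e\,(\phi+\ell+2M)$ and $\E[(\ell+M)^2Q]=\beta^2\E Q^2$. Hence $\E[v^2Q]\ge\gamma\beta^2-CM\theta$. Let
\[
\tau=\E[(\phi+2M)^2Q]=\E[v^2Q]+2M\theta .
\]
The first bound on $\E[v^2Q]$ gives $M\theta\le\tau/2$. The second then gives $\beta^2\le C\tau$. Now apply (ii).
\end{proof}

\subsection{Faithfulness of the Squared Response}

\begin{theorem}\label{thm:square}
Let the design be $\gamma$-nondegenerate, and let $f_0$ be convex in each coordinate separately. Put $\tau_k=\E[(Y+2M)^2Q_k]$. Then $I_k\le C\tau_k$, and $\tau_k=0$ if and only if $k\notin S_0$.
\end{theorem}

\begin{proof}
Since $W$ is centered and independent of $X$, and $\E Q_k=0$, we have $\tau_k=\E[(f_0(X)+2M)^2Q_k]$. Apply Lemma~\ref{lem:one}(iii) conditionally on $X_{-k}$ and take expectations. If $I_k=0$, then $f_0(X)$ is almost surely a function of $X_{-k}$. In that case $\tau_k=0$, because $\E[Q_k\mid X_{-k}]=0$.
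\end{proof}

\subsection{Additive Faithfulness}

For independent covariates, the additive approximation of $f_0$ has components $f_k^*=\E[f_0(X)\mid X_k]-\E f_0(X)$. Theorem~3.1 of XCL says that $f_k^*=0$ implies $I_k=0$ when $f_0$ is twice differentiable. The next theorem makes this quantitative and drops the smoothness.

\begin{theorem}\label{thm:add}
Let $X_1,\dots,X_p$ be independent with densities satisfying $1/(2\rho)\le\pi_j\le\rho/2$, and let $f_0$ be convex. Then
\[
I_k\le CM\bigl(|\Cov(Y,X_k)|+|\Cov(Y,X_k^2)|\bigr)\le 2CM\|f_k^*\|_{L^2},
\]
where $C$ depends only on $\rho$.
\end{theorem}

As in the proof of XCL, a small diagonal entry of a positive semidefinite Hessian forces its whole row to be small. The difficulty is to use this without paying for the number of entries in the row. We do so by testing the Hessian against a triangular vector field, a linearized Knothe map.

\begin{proof}
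Replace $f_0(x)$ by $\E f_0((1-\varepsilon)x+\varepsilon V)$, where $V$ has a smooth density compactly supported in the open cube. Letting $\varepsilon\to0$ and using bounded convergence, we may assume that $f=f_0$ is smooth on the closed cube.

Write $x=(t,z)$ with $t=x_k$ and $z=(z_1,\dots,z_{p-1})$, and let $(T,Z)$ be the corresponding random variables. Relabel so that $\pi_j$ is the density of $Z_j$. Apply Lemma~\ref{lem:one} to $f(\cdot,z)$. The roots $r_1,r_2$ do not depend on $z$, and we obtain $\beta(z)$, $e(t,z)$ and $\theta(z)$. Put $\bar\theta=\E\theta(Z)$. With $\langle\cdot\rangle$ denoting the Lebesgue average over $t\in[r_1,r_2]$, we have $\beta=\langle\partial_tf\rangle$. The function $F=\langle f\rangle$ is convex in $z$ and bounded by $M$.

\medskip\noindent\textbf{Step 1:} \emph{$\langle\partial_t^2f\rangle\le C\theta$.}
Fix $z$. By convexity, $e(t)\ge e'(r_2)(t-r_2)\ge0$ for $t\ge r_2$, and $e(t)\ge-e'(r_1)(r_1-t)\ge0$ for $t\le r_1$. Each of the intervals $[1-\eta/2,1]$ and $[-1,-1+\eta/2]$ has probability at least $\eta/(4\rho)$, and $|Q|\ge\eta^2/4$ on both. Therefore
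\[
\theta=\E|eQ|\ge c\,\bigl(e'(r_2)-e'(r_1)\bigr)\ge c\,\langle\partial_t^2f\rangle .
\]

\noindent\textbf{Step 2:} \emph{$\Var\beta(Z)\le CM\bar\theta$.}
Let $\omega^2=\Var\beta(Z)$. Let $g_j=\E[\beta(Z)\mid Z_1,\dots,Z_j]-\E\beta(Z)$ and $d_j=g_j-g_{j-1}$, with $g_0=0$. Define
\[
D_j(z)=\int_{-1}^{z_j}d_j(z_1,\dots,z_{j-1},u)\,\pi_j(u)\,du,\qquad v_j(z)=\frac{D_j(z)}{\pi_j(z_j)} .
\]
These depend only on $z_1,\dots,z_j$, and $D_j=0$ at $z_j=\pm1$. So, for bounded $G$ with a bounded continuous derivative in $z_j$,
\begin{equation}\label{eq:ibp}
\E[v_j\,\partial_jG]=-\E[d_jG].
\end{equation}
In particular $\omega^2=-\E[v\cdot\nabla\beta]$. Positive semidefiniteness of $\nabla^2f$ gives
\[
(v\cdot\nabla_z\partial_tf)^2\le(\partial_t^2f)\,(v^\top\nabla_z^2f\,v).
\]
By the Cauchy--Schwarz inequality and Step 1,
\begin{equation}\label{eq:cs}
\omega^4\le C\bar\theta\;\E[v^\top\nabla^2F\,v].
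\end{equation}

We bound the last factor, writing $F_i,F_{ij}$ for partial derivatives. If $i<j$, then $v_i$ does not depend on $z_j$, so \eqref{eq:ibp} gives $\E[v_iv_jF_{ij}]=-\E[v_iF_id_j]$. On the diagonal, $F_{ii}\ge0$ gives
\[
\int F_{ii}v_i^2\pi_i\,dz_i\le2\rho\int F_{ii}D_i^2\,dz_i=-4\rho\int F_iD_id_i\,\pi_i\,dz_i .
\]
Let $g^*=\max_j|g_j|$. Both $|d_i|$ and $|\sum_{j>i}d_j|$ are at most $2g^*$, and $|v_i|\le2\rho|D_i|$. Summing,
\[
\E[v^\top\nabla^2F\,v]\le16\rho\,\E\Bigl[g^*\sum_i|F_i|\,|D_i|\Bigr].
\]
The point $z'$ with $z_i'=z_i+\operatorname{sign}(F_i(z))(1-|z_i|)$ lies in the cube. By convexity,
\[
\sum_i|F_i(z)|\,(1-|z_i|)\le F(z')-F(z)\le2M .
\]
Put $H_i=|D_i|/(1-|z_i|)$. Hardy's inequality on $[-1,0]$ and on $[0,1]$ gives $\int H_i^2\,dz_i\le4\int d_i^2\pi_i^2\,dz_i$. Hence $\E H_i^2\le\rho^2\E d_i^2$, and
\[
\E\max_iH_i^2\le\rho^2\sum_i\E d_i^2=\rho^2\omega^2 .
\]
Doob's inequality gives $\E(g^*)^2\le4\omega^2$. Altogether,
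\[
\E[v^\top\nabla^2F\,v]\le32\rho M\,\E\bigl[g^*\max_iH_i\bigr]\le64\rho^2M\omega^2 .
\]
With \eqref{eq:cs}, this proves $\omega^2\le CM\bar\theta$.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}
We have $\Cov(f,T)=\E\beta\cdot\Var T+\E[e\,(T-\E T)]$, with $\Var T\ge1/(3\rho)$ and $\E e^2\le CM\bar\theta$. Thus $(\E\beta)^2\le C\Cov(f,T)^2+CM\bar\theta$. By Lemma~\ref{lem:one}(ii) and Step 2,
\[
I_k\le2\E\beta^2+CM\bar\theta\le C\Cov(f,T)^2+CM\bar\theta .
\]
The first inequality of the theorem follows from $|\Cov(f,T)|\le M$ and
\[
\bar\theta=\Cov(f,T^2)-(r_1+r_2)\Cov(f,T).
\]
The second holds because the covariances are unchanged when $f$ is replaced by $f_k^*$.
\end{proof}

\begin{example}
The exponent cannot be improved, even for $p=2$. Under the uniform design, $f_0=(x_2+ax_1)^2$ with $0<a\le1$ has $I_1\ge4a^2/9$ and $f_1^*=a^2(x_1^2-1/3)$.
\end{example}

\subsection{Estimation Procedure}

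Fix $\delta\in(0,1)$, put $\nu_n=\sqrt{\log(2p/\delta)/n}$, and let $C_0$ be a large absolute constant. We write $\P_n$ for the sample average and $\widehat{\Cov}$ for the covariance under the empirical distribution. The two theorems suggest the rules
\begin{align*}
\hat S_{\rm sq}&=\bigl\{k:\ \P_n[(Y+2M)^2Q_k]>C_0(\sigma^2+M^2)\nu_n\bigr\},\\
\hat S_{\rm cov}&=\bigl\{k:\ |\widehat{\Cov}(Y,X_k)|+|\widehat{\Cov}(Y,X_k^2)|>C_0(\sigma+M)\nu_n\bigr\}.
\end{align*}
Neither uses $s$ or $\kappa$. Each takes $O(np)$ operations, given the values of the $Q_k$ for the first rule. The second uses no information about the design.

\section{Analysis of Variable Screening Consistency}\label{sec:finite}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
Let $n\ge\log(2p/\delta)$. Each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] Under the assumptions of Theorem~\ref{thm:square},
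\[
\{k:I_k>C(\sigma^2+M^2)\nu_n\}\subseteq\hat S_{\rm sq}\subseteq S_0 .
\]
\item[(b)] Under the assumptions of Theorem~\ref{thm:add},
\[
\{k:I_k>CM(\sigma+M)\nu_n\}\subseteq\hat S_{\rm cov}\subseteq S_0 .
\]
\end{enumerate}
\end{theorem}

With $\delta=1/p$, part (a) is Theorem~\ref{thm:main}(i). Part (b) gives exact recovery for $n\ge CM^2(\sigma^2+M^2)\kappa^{-4}\log p$.

\begin{remark}
The $Q_k$ may be estimated from a separate sample of covariates. Replacing $Q_k$ by a function $\tilde Q_k$ with $|\tilde Q_k|\le4$ changes $\tau_k$ by at most $(\sigma^2+9M^2)\,\E|\tilde Q_k-Q_k|$. So (a) continues to hold, with a larger $C_0$, if $\E|\tilde Q_k-Q_k|\le\nu_n$ for all $k$.
\end{remark}

\subsection{Lower Bounds}

In this subsection $W\sim N(0,\sigma^2)$ with $\sigma\ge0$, and $2s\le p$. Let $\mathcal D$ be the class of smooth densities on the cube that have two properties. All conditional densities of $X_k$ given $X_{-k}$ lie in $[1/15,4]$. The density is also constant in $x_k$ near $x_k=\pm1$, for each $k$. These designs are $1/100$-nondegenerate and satisfy the boundary flatness condition of XCL.

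\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $1\le n\le c\min\{n_*,e^{cm}\}$, there is a $P\in\mathcal D$ with
\[
\inf_{\hat S}\ \sup_{f_0\in\mathcal F(P)}\P(\hat S\ne S_0)\ge1/2 .
\]
\item[(b)] If $1\le n\le ce^{cm}$, then
\[
\inf_{\hat S}\ \sup_{P\in\mathcal D}\ \sup_{f_0\in\mathcal F(P)}\P(\hat S\ne S_0)\ge1/2 .
\]
\end{enumerate}
Both remain true if $f_0$ must be smooth and $X_{S_0}$ must be independent of $X_{S_0^c}$.
\end{theorem}

This proves Theorem~\ref{thm:main}(ii) and (iii). Part (a) holds even without noise, because a convex function of many variables can itself act as noise. Part (b) shows that the smoothness, independence and boundary conditions of XCL do not yield a polynomial sample size when the signal is measured by $\kappa$.

The next result concerns independent covariates.

\begin{proposition}\label{prop:ind}
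Let $\sigma\ge M$, and let $q$ be an integer with $16\le q<s$. In each of the following cases, every estimator fails with probability at least $1/2$ for some $f_0\in\mathcal F(P)$.
\begin{enumerate}
\item[(a)] $P$ is uniform, $q^4\le cM/\kappa$, and
$1\le n\le c\min\{\sigma^2M^2q^{-8}\kappa^{-4}\log p,\ 2^{q/2}\}$.
\item[(b)] $P$ is a suitable $1/100$-nondegenerate product measure, and
$1\le n\le c\min\{n_*,\ (cM/(q\kappa))^{q/4}\}$.
\end{enumerate}
\end{proposition}

When $q\asymp\log n_*$ is admissible, (a) shows that Theorem~\ref{thm:upper}(b) is optimal up to logarithmic factors. Part (b) extends Theorem~\ref{thm:main}(ii) to bounded sparsity: if $\sigma\ge M$, $M/\kappa$ is large and $n_*\le(M/\kappa)^A$, then $n_*$ is the minimax order as soon as $s$ exceeds a constant depending on $A$.

\subsection{Signal Measured by the Additive Projection}\label{sec:xcl}

We now adopt the definitions of XCL, with $X$ having any law on the cube. Let $R(h)=\E(Y-h(X))^2$. Let $f^*=\mu^*+\sum_kf_k^*$ minimize $R$ over additive functions with centered convex components. Let $g_k^*$ minimize $R(f^*+g)$ over centered concave functions $g$ of $x_k$. The target is
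\[
S=\{k:f_k^*\ne0\text{ or }g_k^*\ne0\},\qquad s=|S| .
\]
Theorem~3.2 of XCL gives $S_0\subseteq S$ for twice differentiable convex $f_0$ and regular, positive, boundary flat densities. We assume
\begin{equation}\label{eq:A3}
\|f_0\|_\infty\le sB,\qquad\|f_k^*\|_\infty\le B,\qquad\|g_k^*\|_\infty\le sB,
\end{equation}
and put $M=sB$. The first two bounds are their assumption A3. Their proof also uses $\|g_k^*\|_\infty\le B$, which is stronger than the third. The signal parameters are
\begin{align*}
\alpha_+&=\inf\{R(h)-R(f^*):\ h\text{ additive convex},\ \operatorname{supp}h\subsetneq\operatorname{supp}f^*\},\\
\bar\alpha_+&=\inf\{R(h)-R(f^*):\ h\text{ additive convex},\ \operatorname{supp}f^*\not\subseteq\operatorname{supp}h\},\\
\alpha_-&=\min\{R(f^*)-R(f^*+g_k^*):\ g_k^*\ne0\},
\end{align*}
where the support is the set of nonzero components. XCL state their theorem with $\alpha_+$, while the argument in their Section~8.3.2 compares with all functions that omit a given component, as in $\bar\alpha_+$. We treat both.

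The first estimator leaves out one covariate at a time. Let $\mathcal K$ consist of the functions $\mu+\sum_jh_j(x_j)$ with $h_j$ convex, $|\mu|\le M$ and $\sum_j\|h_j\|_\infty\le M$. Let $\mathcal K_k^-$ be the subset with $h_k=0$. Let $\mathcal K_k^+$ consist of the functions $h+g(x_k)$ with $h\in\mathcal K$, $g$ concave and $\|g\|_\infty\le M$. With $R_n(h)=\P_n(Y-h)^2$, set
\[
\hat S_{\rm loo}=\Bigl\{k:\ \inf_{\mathcal K_k^-}R_n-\inf_{\mathcal K_k^+}R_n>C_0M(\sigma+M)\nu_n\Bigr\}.
\]
Each infimum is a finite quadratic program, by linear interpolation at the sample points and at $\pm1$.

The second estimator uses a graph on $\{0,1,\dots,p\}$. With suprema over intervals $A,A'$, put
\[
\dep(j,k)=\sup\bigl|\Cov(1_A(X_j),1_{A'}(X_k))\bigr|,\qquad
\dep(0,k)=\sup\frac{|\Cov(Y,1_A(X_k))|}{\sigma+M}.
\]
Join two vertices if the empirical version of $\dep$ exceeds $C_0\nu_n$. Let $\hat S_{\rm gr}$ be the set of variables in the connected component of $0$.

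\begin{theorem}\label{thm:xcl}
Assume \eqref{eq:A3} and $n\ge C\log(2p/\delta)$. Put
\[
\Lambda=C\,sB\,(\sigma+sB)\sqrt{\frac{\log(2p/\delta)}{n}},
\]
where $C$ is an absolute constant. With probability at least $1-\delta$:
\begin{enumerate}
\item[(a)] for any design, if $\min(\bar\alpha_+,\alpha_-)\ge\Lambda$, then $\hat S_{\rm loo}=S$;
\item[(b)] if $(Y,X_S)$ is independent of $X_{S^c}$ and $\min(\alpha_+,\alpha_-)\ge\Lambda$, then $\hat S_{\rm gr}=S$.
\end{enumerate}
\end{theorem}

The independence in (b) follows from the hypotheses of XCL, and (a) dispenses with it. For fixed $B$ and $\sigma$, their theorem requires
\[
\min(\alpha_+,\alpha_-^2)\gtrsim s^{5/2}n^{-2/5}\log(np).
\]
With $\delta=1/n$, ours requires $\min(\alpha_+,\alpha_-)\gtrsim s^2n^{-1/2}\log^{1/2}(np)$. Up to logarithms, the admissible sparsity grows from $n^{4/25}$ to $n^{1/4}$.

\section{Discussion}

Convexity makes the cost of variable selection independent of the number of relevant variables, once $M/\kappa$ and $\sigma/\kappa$ are given. To benefit from it, one needs independent covariates or some knowledge of their dependence. Without either, the additive projection can still be screened at a polynomial cost, but the true support in general cannot.

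Three questions remain open here. We have not determined the minimax rate when $m$ is much smaller than $\log n_*$, except in the range of Proposition~\ref{prop:ind}(b). For the uniform design, our bounds differ by logarithmic factors when $\sigma\ge M$, and we prove no matching lower bound when $\sigma\ll M$. Finally, we do not claim that Theorem~\ref{thm:xcl} is optimal in terms of $\alpha_\pm$, and its estimators are not AC/DC itself.

\section{Supplement: Proofs of Technical Results}

\subsection{Proof of Theorem~\ref{thm:upper}}

Since $|Q_k|\le4$, the variable $(Y+2M)^2Q_k$ has sub-exponential norm at most $C(\sigma^2+M^2)$. Bernstein's inequality, a union bound and $\nu_n\le1$ give
\[
\max_k\bigl|\P_n[(Y+2M)^2Q_k]-\tau_k\bigr|\le C_0(\sigma^2+M^2)\nu_n
\]
with probability at least $1-\delta$. Part (a) now follows from Theorem~\ref{thm:square}.

For (b), the variables $Y$, $YX_k$ and $YX_k^2$ have sub-Gaussian norm at most $C(\sigma+M)$, and $|X_k|\le1$. So, with probability at least $1-\delta$, every empirical covariance in $\hat S_{\rm cov}$ is within $C_0(\sigma+M)\nu_n/2$ of its population value. These values vanish for $k\notin S_0$, by independence. For $k\in S_0$ apply Theorem~\ref{thm:add}.\qed

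\subsection{Proof of the Lower Bounds}

Throughout, $X=(U,T)$ with $U\in[-1,1]^q$ and $T\in[-1,1]^{p-q}$, where $16\le q\le p/2$. Under hypothesis $k$, the relevant variables are the coordinates of $U$ together with $T_k$.

\begin{lemma}\label{lem:fano}
Suppose each hypothesis $k\le p-q$ carries a prior under which the law of the sample is within total variation $1/8$ of a product $P_k^{\otimes n}$. Suppose that $\KL(P_k\|P_0)\le K$ for some law $P_0$ and all $k$, and that $16nK\le\log p$. Then every estimator fails with probability at least $1/2$ under some model in the support of these priors.
\end{lemma}

\begin{proof}
We have $p-q\ge\max(16,\sqrt p)$. By Fano's inequality, the average error under the product laws is at least $1-(nK+\log2)/\log(p-q)\ge5/8$. Subtract $1/8$.
\end{proof}

We also use the bound
\begin{equation}\label{eq:gauss}
\KL\Bigl(\tfrac12N(\mu+x,\sigma^2)+\tfrac12N(\mu-x,\sigma^2)\,\Big\|\,N(0,\sigma^2)\Bigr)\le\frac{x^4}{2\sigma^4}+\frac{\mu^2}{2\sigma^2}.
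\end{equation}
Indeed, relative to $N(\mu,\sigma^2)$ the divergence is at most $\log(1+\chi^2)=\log\cosh(x^2/\sigma^2)$. Moving the reference mean to $0$ adds $\mu^2/(2\sigma^2)$.

\subsubsection{A clustered design}

For Theorem~\ref{thm:lower}, take $q=\lfloor c_1m\rfloor$ with $c_1$ a small absolute constant. The constant $c$ of the theorem is chosen afterwards. Since $1\le ce^{cm}$, we may assume that $m$ and $q$ are as large as we wish.

Let $N=\lceil e^{q/2^{15}}\rceil$. Choose $z_1,\dots,z_N\in\{-1,1\}^q$ with $\langle z_i,z_l\rangle\le q/2$ for $i\ne l$. A random choice works, because $N^2e^{-q/8}<1$. Let $w$ be a smooth odd function with $0\le w\le1/2$ on $[0,1]$ and $w=1/2$ on $[1/2,1]$. Draw a label $J$ uniformly from $\{1,\dots,N\}$. Given $J=i$, let the $U_j$ be independent with densities $\frac12(1+z_{ij}w(u))$, which lie in $[1/4,3/4]$. Put
\[
L_i(u)=\langle z_i,u\rangle/q,\qquad G_i=\{u:\ L_i(u)-L_l(u)\ge1/16\text{ for all }l\ne i\}.
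\]
Given $J=i$, we have $\E[z_{ij}U_j]=\int_0^1uw(u)\,du\ge3/16$. So $L_i(U)-L_l(U)$ has conditional mean at least $3/32$, and Hoeffding's inequality gives
\[
\P(U\notin G_J)\le Ne^{-q/2^{13}}\le2e^{-q/2^{15}} .
\]
Let $\mathcal E$ be the event that the $n$ observations have distinct labels and each has $U\in G_J$. For $c$ small enough,
\begin{equation}\label{eq:E}
\P(\mathcal E^c)\le n^2/N+2ne^{-q/2^{15}}\le1/16 .
\end{equation}

Let $\mx(v)=\E\max_i(v_i+\xi_i)$, where the $\xi_i$ are independent with a smooth symmetric density supported in $[-1/128,1/128]$. This function is smooth and convex. It equals $v_i$ whenever $v_i$ exceeds all other entries by $1/64$. For signs $\epsilon_i$ and numbers $|b_i|\le1/128$, $0<a\le1/256$, define
\begin{equation}\label{eq:f}
f_0(u,t)=\frac M2\,\mx\Bigl(\bigl(L_i(u)+b_i+a\epsilon_it_k\bigr)_{i\le N}\Bigr).
\end{equation}
Then $f_0$ is smooth, convex and bounded by $M$. Changing one coordinate of $u$ changes $L_i-L_l$ by at most $4/q\le1/64$. Hence
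\[
f_0(u,t)=\tfrac M2\bigl(L_i(u)+b_i+a\epsilon_it_k\bigr)
\]
if $u\in G_i$, or if $u$ differs from a point of $G_i$ in one coordinate.

So, with probability at least $1/2$, $f_0$ is affine along every axis-parallel line through $X$. Its slopes there are $\pm M/(2q)$ in $u_j$ and $\pm Ma/2$ in $t_k$. Under a design in $\mathcal D$, the conditional variance of each coordinate is at least $2/45$. The influences of $U_j$ and $T_k$ are therefore at least $M^2/(180q^2)$ and $M^2a^2/180$. For $c_1\le1/14$, we conclude that $f_0\in\mathcal F(P)$ whenever $a\ge14\kappa/M$.

\subsubsection{Proof of Theorem~\ref{thm:lower}(a)}

Let $T$ be uniform and independent of $(J,U)$. The conditional density of $U_j$ given the other covariates is a mixture of densities with values in $[1/4,3/4]$, so this design belongs to $\mathcal D$. Take $a=14\kappa/M\le14/m$. In \eqref{eq:f}, let the $\epsilon_i$ be independent fair signs. Let the $128\,b_i$ be independent with density $\varphi(x)\propto(1-x^2)_+^5$.

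On $\mathcal E$, each observation meets a different pair $(b_i,\epsilon_i)$. By \eqref{eq:E}, the sample is within total variation $1/16$ of $n$ independent draws from the law $P_k$ given by
\[
Y=\tfrac M2L_J(U)+V,\qquad V=\tfrac M2(b+a\epsilon T_k)+W,
\]
where $(b,\epsilon)$ is drawn afresh each time. The pair $(J,U)$ is independent of $(T,V)$. So it suffices to bound the divergence of the law of $(T,V)$ from a reference law that does not depend on $k$.

If $\sigma\ge M$, take the reference with $a=0$. Conditioning on $b$ and $T$, \eqref{eq:gauss} gives $K\le C\kappa^4/\sigma^4$.

If $\sigma<M$, take the reference in which $T_k$ is replaced, inside $V$, by an independent uniform variable. Removing $W$ can only increase the divergence. Put $h=128a\le1/2$ and
\[
\varphi_t(x)=\tfrac12\bigl(\varphi(x-ht)+\varphi(x+ht)\bigr),\qquad
\bar\varphi(x)=\E\varphi_{T_k}(x)=\frac1{2h}\int_{x-h}^{x+h}\varphi .
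\]
Then $K\le\sup_{|t|\le1}\int(\varphi_t-\bar\varphi)^2/\bar\varphi$. Let $d=(1+h-|x|)_+$. Since $|\varphi''(x)|\le C(1-|x|)_+^3$, Taylor's theorem gives $|\varphi_t(x)-\varphi(x)|\le Ch^2d^3$. Hence $|\varphi_t(x)-\bar\varphi(x)|\le Ch^2d^3$.

For $x\ge0$, we have $\varphi\ge cd^5$ on the interval of length $\min(h,d/2)$ with left endpoint $x-h$. Thus $\bar\varphi(x)\ge cd^6$, and the same holds for $x<0$ by symmetry. It follows that $K\le Ch^4\le C\kappa^4/M^4$.

In both cases $K\le C\kappa^4/(\sigma^2+M^2)^2$. Lemma~\ref{lem:fano} applies when $n\le cn_*$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lower}(b)}

We let the dependence in the design cancel the effect of $T_k$. Take $a=1/q\ge14\kappa/M$ and all $\epsilon_i=1$. Let $\chi:[-1,1]\to[-1,1]$ be smooth, constant near each endpoint, and equal to the identity on $\{|t|\le1-e^{-q}\}$. Let $T_0$ be uniform, let $\zeta$ be an independent standard logistic variable with density $\varrho$, and put
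\[
b=a\bigl(\zeta-\chi(T_0)\bigr).
\]
The conditional density of $T_0$ given $b$ is $\pi(t\mid b)\propto\varrho(b/a+\chi(t))$. Since $|(\log\varrho)'|\le1$, it takes values in $[e^{-2}/2,e^2/2]\subset[1/15,4]$.

Draw $b_1,\dots,b_N$ as independent copies of $b$. If some $|b_i|>1/128$, reset all of them to zero. This happens with probability at most $2Ne^{1-q/128}$. Under hypothesis $k$, given $J=i$, let $T_k$ be independent of $U$ with density $\pi(\cdot\mid b_i)$. Let the other coordinates of $T$ be uniform and independent of everything else. This design is in $\mathcal D$, and its relevant and irrelevant variables are independent. Let $f_0$ be given by \eqref{eq:f}.

Consider the experiment without the reset. Given distinct labels, the $n$ pairs $(b_J,T_k)$ are independent copies of $(b,T_0)$. Moreover $b+aT_0=a\zeta$, except with probability $e^{-q}$. So the actual sample is within total variation
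\[
1/16+2Ne^{1-q/128}+ne^{-q}\le1/8
\]
of $n$ independent draws from
\[
Y=\tfrac M2\bigl(L_J(U)+a\zeta\bigr)+W,
\]
where $(J,U)$, $T$, $\zeta$ and $W$ are independent and $T$ is uniform. This law does not depend on $k$. Apply Lemma~\ref{lem:fano} with $K=0$.\qed

\subsubsection{Proof of Proposition~\ref{prop:ind}}

In both parts $T$ is uniform and independent of $U$, and the $\epsilon_z$ are independent fair signs.

(a) Let $\psi:[-1,1]\to[0,1]$ be smooth, zero near $0$ and equal to one for $|u|\ge1/(2q)$, with $|\psi'|\le Cq$ and $|\psi''|\le Cq^2$. Put
\[
g(u)=\epsilon_{\operatorname{sign}(u)}\prod_j\psi(u_j),\qquad
f_0(u,t)=\frac M{2q}|u|^2+3\kappa\,t_k\,g(u)+\vartheta t_k^2,
\]
where $\vartheta=C_1q^4\kappa^2/M$. We have $\E g(U)^2\ge1/2$, $|\nabla g|^2\le Cq^3$ and $\|\nabla^2g\|_{\rm op}\le Cq^3$.

Since $\kappa q^4\le cM$, we have $\nabla_u^2f_0\succeq(M/2q)I$. The Schur complement is nonnegative when $C_1$ is a large absolute constant, so $f_0$ is convex. Also $|f_0|\le M$. The influence of $T_k$ is at least $3\kappa^2/2$. Since $f_0-(M/4q)u_j^2$ is convex in $u_j$, the conditional correlation $\E[f_0\,(U_j^2-1/3)\mid X_{-j}]$ is at least $M/(45q)$. So the influence of $U_j$ is at least $M^2/(180q^2)\ge\kappa^2$.

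Except with probability $n^22^{-q}\le1/8$, the observations of $U$ fall in distinct orthants, and so meet independent signs. By \eqref{eq:gauss}, Lemma~\ref{lem:fano} applies with
\[
K\le\frac{(3\kappa)^4}{2\sigma^4}+\frac{\vartheta^2}{2\sigma^2}\le\frac{Cq^8\kappa^4}{\sigma^2M^2}.
\]

(b) Let $N=\lfloor\frac12\sqrt{M/(q\kappa)}\rfloor$, which is large because the range of $n$ is nonempty. Let $\Gamma$ consist of $N$ equally spaced points from $-1$ to $1$, and let $U$ be uniform on $\Gamma^q$. For large $N$ the design is $1/100$-nondegenerate and $\Var(U_j^2)\ge1/16$. Put
\[
f_0(u,t)=\max_{z\in\Gamma^q}\Bigl\{\frac{M}{4q}\bigl(|u|^2-|u-z|^2\bigr)+2\kappa\epsilon_zt_k\Bigr\}.
\]
This is a maximum of affine functions, and $|f_0|\le M$.

For $u\in\Gamma^q$ the maximum is attained at $z=u$, since any other $z$ lowers the first term by at least $M/(qN^2)\ge4\kappa$. Thus
\[
f_0(U,T)=\frac M{4q}|U|^2+2\kappa\epsilon_UT_k .
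\]
The influence of $T_k$ is $4\kappa^2/3$. That of $U_j$ is at least $(M/(16q)-2\kappa)^2\ge\kappa^2$. Except with probability $n^2N^{-q}\le1/8$, the observations of $U$ are distinct. Apply Lemma~\ref{lem:fano} with $K\le8\kappa^4/\sigma^4$, from \eqref{eq:gauss}.\qed

\subsection{Proof of Theorem~\ref{thm:xcl}}

\textbf{Step 1:} \emph{Uniform deviations.}
Let $\varepsilon=C_2\nu_n\le1$, with $C_2$ a large absolute constant. With probability at least $1-\delta$, for all $j,k$ and all intervals $A,A'$,
\begin{equation}\label{eq:dev}
|(\P_n-\E)\,1_A(X_j)1_{A'}(X_k)|\le\varepsilon,\qquad
|(\P_n-\E)\,Y1_A(X_k)|\le(\sigma+M)\varepsilon .
\end{equation}
To see this, fix a function $|g|\le1$. The supremum of $|(\P_n-\E)\,g1_D|$ over a class of sets $D$ of VC dimension at most $4$ is at most $C\sqrt{(1+x)/n}$, with probability at least $1-e^{-x}$ \citep[Sections 2.6 and 2.14]{VW}. This handles the first bound and the contribution of $f_0$ to the second.

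Given the covariates, $\sum_iW_i1_A(X_{ik})$ is a difference of two partial sums of the $W_i$, taken in the order of $X_k$. By the exponential maximal inequality, all these partial sums are at most $\sigma\sqrt{2nx}$ in absolute value, with probability at least $1-2e^{-x}$. A union bound over $j,k$ gives \eqref{eq:dev}.

A bounded convex or concave function $h$ on $[-1,1]$ has total variation at most $4\|h\|_\infty$. It is therefore an integral of indicators of intervals against a signed measure of mass at most $5\|h\|_\infty$. We use this representation in both remaining steps.

\medskip\noindent\textbf{Step 2:} \emph{Proof of (a).}
By \eqref{eq:dev}, uniformly over $k$ and $h\in\mathcal K_k^+$,
\[
\bigl|R_n(h)-R(h)-(\P_n-\E)Y^2\bigr|=\bigl|(\P_n-\E)(h^2-2Yh)\bigr|\le CM(\sigma+M)\varepsilon .
\]
So, for $C_0$ large, the statistic defining $\hat S_{\rm loo}$ is within $C_0M(\sigma+M)\nu_n$ of
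\[
\Delta_k=\inf_{\mathcal K_k^-}R-\inf_{\mathcal K_k^+}R .
\]
It remains to show that $\Delta_k=0$ for $k\notin S$, and that $\Delta_k\ge\min(\bar\alpha_+,\alpha_-)$ for $k\in S$.

By \eqref{eq:A3}, $f^*\in\mathcal K$ and $f^*+g_k^*\in\mathcal K_k^+$. Hence $\Delta_k\ge\bar\alpha_+$ if $f_k^*\ne0$, and $\Delta_k\ge\alpha_-$ if $g_k^*\ne0$.

Let $k\notin S$ and $r=f_0-f^*$. As $f^*$ is a projection onto a convex cone, $\E[rf^*]=0$ and $\E[rh]\le0$ for all additive convex $h$. As $g_k^*=0$, also $\E[r\,g(X_k)]\le0$ for all concave $g$. Thus $R(h+g)\ge R(f^*)$ on $\mathcal K_k^+$. Since $f^*\in\mathcal K_k^-\subseteq\mathcal K_k^+$, we get $\Delta_k=0$.

\medskip\noindent\textbf{Step 3:} \emph{Proof of (b).}
By \eqref{eq:dev}, every empirical value of $\dep$ is within $3\varepsilon$ of its population value. Take $C_0\ge3C_2$. By independence, no edge joins $S\cup\{0\}$ to $S^c$, so $\hat S_{\rm gr}\subseteq S$. Also $\dep(j,k)\le2C_0\nu_n$ whenever $j\in\hat S_{\rm gr}\cup\{0\}$ and $k\notin\hat S_{\rm gr}$.

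Let $h=\sum_{k\notin\hat S_{\rm gr}}f_k^*$. Both $f^*+h$ and $f^*-h$ are additive convex, so $\E[rh]=0$. Therefore
\[
R(f^*-h)-R(f^*)=\E h^2=\Cov(Y,h)-\Cov(f^*-h,\,h)\le CM(\sigma+M)\nu_n .
\]
If the constant in $\Lambda$ is large enough, this is less than $\alpha_+$. Hence $\operatorname{supp}f^*\subseteq\hat S_{\rm gr}$. Now for any $k\notin\hat S_{\rm gr}$,
\[
R(f^*)-R(f^*+g_k^*)=\E[rg_k^*]=\Cov(Y,g_k^*)-\Cov(f^*,g_k^*)\le CM(\sigma+M)\nu_n<\alpha_- .
\]
So $g_k^*=0$ for all such $k$, and $S\subseteq\hat S_{\rm gr}$.\qed

\end{document}
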